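\documentclass[reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SW}{\mathcal{SW}_p}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Law}{\mathcal{L}}

\begin{document}

\title[Specific Wasserstein divergence via pointwise limits]{Specific Wasserstein divergence via pointwise Gaussian limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specific $p$-Wasserstein divergence of Backhoff-Veraguas and Zhang compares two continuous martingales through their one-step conditional laws on finer and finer time grids. The main theorem of these authors expresses it in terms of the two volatilities, and gives an almost sure version for regular diffusions.

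We give a short proof of this theorem. The point is that the rescaled conditional laws have Gaussian limits at almost every time and along almost every path. Both parts of the theorem follow by integrating these limits, for all $p>0$ at once. The almost sure part turns out to need no Markov property, regularity or ellipticity of the martingale being measured.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Backhoff-Veraguas and Zhang \cite[Theorem 2.9]{BZ}, which identifies the specific Wasserstein divergence between two continuous martingales.

Two such martingales with different volatilities typically have mutually singular laws, so their relative entropy is infinite. Gantert \cite{Ga} obtained a meaningful quantity by sampling the processes at $N$ times and rescaling the relative entropy of the samples. By the chain rule, that entropy is an expected sum of entropies between one-step conditional laws. In \cite{BZ} each summand is replaced by the $p$-th power of the Wasserstein distance $\W_1$.

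\subsection{The scaling limit}

Let $\Q$ be the law of a continuous martingale with volatility $\sigma_t\geq 0$, which may depend on the whole past. Let $\PP$ be the law of a diffusion $dX_t=\eta(t,X_t)\,dB_t$. Write $S_N$ for the sum of the $N$ one-step costs along a path, multiplied by $N^{p/2-1}$. The theorem in question says that, under mild assumptions,
\[
\SW(\Q\|\PP)=\lim_{N=2^n\to\infty}\E_\Q[S_N]=(2/\pi)^{p/2}\,\E_\Q\left[\int_0^1\big|\sigma_t-|\eta(t,X_t)|\big|^p\,dt\right].
\]
It also says that $S_N$ converges almost surely when both laws are regular time-homogeneous diffusions.

The proof in \cite{BZ} replaces the conditional laws by Gaussians and estimates the total error this causes in $S_N$. We instead pass to the limit \emph{before} taking powers, sums or expectations. One can write
\[
S_N=\int_0^1\W_1^p(\mu_N,\nu_N)\,dt,
\]
where $\mu_N(t,\omega)$ and $\nu_N(t,\omega)$ are the two conditional laws of the rescaled increment over the grid interval containing $t$. The squared distance from $\mu_N$ to a suitable Gaussian is at most a conditional variance of $\sigma$, and this variance tends to zero by martingale convergence. The laws $\nu_N$ converge at every Lebesgue point of $t\mapsto\eta(t,\omega_t)$. This order of limits has three advantages.
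\begin{itemize}
\item The exponent $p$ plays no role in the approximation. The only stochastic estimate is It\^o's isometry, and the cases $p<2$ and $p\geq2$ are not distinguished.
\item The almost sure statement is an instance of bounded convergence. It needs neither a rate nor the Borel--Cantelli lemma, and it holds for every bounded $\sigma$.
\item No continuity of $\eta$ in time is used.
\end{itemize}

\subsection{Connections to earlier work}

The closest work is \cite{BZ}, which contains the only earlier proof known to us. We take two ingredients from it: the dyadic $\sigma$-algebras on the product of time and path space, and the coupling of an increment with a Gaussian variable through a common Brownian motion. None of its results is assumed. The approximation of $\sigma^2$ by conditional second moments of dyadic increments goes back to Gantert \cite{Ga}; see also F\"ollmer \cite{Fo} and Backhoff and Bellotto \cite{BB}. For the specific relative entropy, a limit formula for regular diffusions is proved in \cite{BU}.

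Freezing the integrand of a stochastic integral over a short interval is a classical device, used throughout the theory of power variations \cite{JP}. Gerhold, Kleinert, Porkert and Shkolnikov \cite{GKPS} combine it with It\^o's isometry to prove a small-time central limit theorem at a time where the volatility is continuous. Steps 1 and 2 below are conditional, almost everywhere versions of such a result. What we add is the observation that these versions have very short proofs under the hypotheses of \cite{BZ}, and that they imply the whole theorem.

\section{The scaling limit of Wasserstein discrepancies}

\subsection{Setting and main result}

Fix $p>0$. Let $\Omega=C([0,1];\R)$, with canonical process $X$, and let $\lambda$ be Lebesgue measure on $[0,1]$. We work under the hypotheses of \cite[Theorem 2.9]{BZ}.

\begin{assumptions}\label{ass}\leavevmode
\begin{enumerate}
\item Under $\Q$, the process $X$ is a martingale with $X_0=x_0$ and $\langle X\rangle_t=\int_0^t\sigma_s^2\,ds$, where $\sigma\in L^{p\vee2}(\lambda\times\Q)$.
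\item $\PP$ is the law of the solution, started at $x_0$, of
\begin{equation}\label{eq:sde}
dY_t=\eta(t,Y_t)\,dB_t.
\end{equation}
Here $\eta:[0,1]\times\R\to\R$ is jointly measurable, $|\eta|\leq K$, and $\eta(t,\cdot)$ is $L$-Lipschitz for each $t$.
\end{enumerate}
\end{assumptions}

We take $\sigma$ nonnegative and predictable, as we may, since $\sigma^2$ is $\lambda\times\Q$-a.e.\ the left derivative of $\langle X\rangle$. The common starting point is implicit in \cite{BZ}; other initial conditions are treated in Remark~\ref{rem:initial}.

Throughout, $N$ runs over the powers of $2$. Suppressing $N$ from the notation, put $t_i=i/N$ and $I_i=(t_{i-1},t_i]$. Let $\G_i$ be the $\sigma$-algebra generated by $X_{t_1},\dots,X_{t_{i-1}}$, with $\G_1$ trivial. Let $P_i(x,\cdot)$ be the law of $Y_{t_i}$ when \eqref{eq:sde} is started from $x$ at time $t_{i-1}$. As in \cite{BZ}, these everywhere defined Borel kernels serve as the one-step conditional laws of $\PP$. Finally, $\W_1(\mu,\nu)$ is the infimum of $\E|U-V|$ over all couplings $U\sim\mu$, $V\sim\nu$.

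\begin{definition}[\cite{BZ}]
The specific $p$-Wasserstein divergence of $\Q$ from $\PP$ is $\SW(\Q\|\PP):=\liminf_N\E_\Q[S_N]$, where
\[
S_N:=N^{p/2-1}\sum_{i=1}^N\W_1^p\big(\Law_\Q(X_{t_i}\mid\G_i),\,P_i(X_{t_{i-1}},\cdot)\big).
\]
\end{definition}

Write $\gamma_a=\mathcal N(0,a^2)$, so that $\gamma_0=\delta_0$. We have
\begin{equation}\label{eq:gauss}
\W_1(\gamma_a,\gamma_b)=\sqrt{2/\pi}\,\big||a|-|b|\big|.
\end{equation}
Indeed, the coupling $(|a|Z,|b|Z)$ with $Z\sim\gamma_1$ gives the upper bound, and $\E|U-V|\geq\big|\E|U|-\E|V|\big|$ gives the lower bound. We need one estimate.

\begin{lemma}\label{lem}
Let $B$ be a Brownian motion in a filtration $(\mathcal H_s)$, let $I=(r,r+1/N]$, and let $h$ be progressively measurable with $\E\int_Ih_s^2\,ds<\infty$. If $\G\subseteq\mathcal H_r$ is a $\sigma$-algebra and $a$ is square integrable and $\G$-measurable, then almost surely
\[
\W_1^2\left(\Law\Big(\sqrt N\int_Ih_s\,dB_s\,\Big|\,\G\Big),\,\gamma_a\right)\leq\E\left[N\int_I(h_s-a)^2\,ds\,\Big|\,\G\right].
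\]
\end{lemma}

\begin{proof}
Given $\G$, the variable $\sqrt N\int_Ia\,dB_s=a\sqrt N(B_{r+1/N}-B_r)$ has law $\gamma_a$. By this coupling and Jensen's inequality, the left side is at most $N\,\E[(\int_I(h_s-a)\,dB_s)^2\mid\G]$. This equals the right side by It\^o's isometry.
\end{proof}

\begin{theorem}\label{thm}
Under Assumptions~\ref{ass},
\[
S_N\longrightarrow S:=(2/\pi)^{p/2}\int_0^1\big|\sigma_t-|\eta(t,X_t)|\big|^p\,dt\qquad\text{in }L^1(\Q).
\]
In particular $\E_\Q[S_N]$ converges, and $\SW(\Q\|\PP)=\E_\Q[S]$. If $\sigma$ is bounded, then $S_N\to S$ also holds $\Q$-almost surely.
\end{theorem}

\begin{remark}
This contains both assertions of \cite[Theorem 2.9]{BZ}. The first of them is $\E_\Q[S_N]\to\E_\Q[S]$. The second is the almost sure convergence in the case where both volatilities are Lipschitz functions of $X_t$ alone, with values in an interval $(\delta,1/\delta)$, $\delta>0$.
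\end{remark}

\subsection{Proof of the main result}

We work on $(0,1]\times\Omega$ with the probability measure $m=\lambda\times\Q$. For $t\in I_i$, let $\mu_N(t,\omega)$ and $\nu_N(t,\omega)$ be the images of $\Law_\Q(X_{t_i}\mid\G_i)(\omega)$ and $P_i(\omega_{t_{i-1}},\cdot)$ under the map $y\mapsto\sqrt N(y-\omega_{t_{i-1}})$. This map multiplies distances by $\sqrt N$, so
\begin{equation}\label{eq:integral}
S_N=\int_0^1w_N^p\,dt,\qquad w_N:=\W_1(\mu_N,\nu_N).
\end{equation}

Let $\mathcal A_N$ be the $\sigma$-algebra generated by the sets $I_i\times G$ with $G\in\G_i$, $1\leq i\leq N$. Write $E_N$ for conditional expectation given $\mathcal A_N$ under $m$. By Fubini's theorem,
\begin{equation}\label{eq:EN}
E_N[f](t,\cdot)=\E_\Q\left[N\int_{I_i}f_s\,ds\,\Big|\,\G_i\right],\qquad t\in I_i.
\end{equation}
The $\mathcal A_N$ increase with $N$. They eventually contain each set $(s,1]\times\{X_r\in A\}$ with $A$ Borel and $0<r\leq s$ dyadic. As paths are continuous, these sets generate the predictable $\sigma$-algebra. L\'evy's upward theorem \cite[Section 14.2]{Wi} therefore gives
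\begin{equation}\label{eq:levy}
E_N[f]\to f\quad m\text{-a.e.,}\qquad\text{for every predictable }f\in L^1(m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: $\mu_N\to\gamma_\sigma$ in $\W_1$, $m$-a.e.}\quad
On an extension of the filtered space $(\Omega,\Q)$ we can write $dX_t=\sigma_t\,dB_t$ for a Brownian motion $B$; see \cite[Theorem 3.4.2]{KS}. Apply Lemma~\ref{lem} on $I_i$ with $h=\sigma$, $\G=\G_i$, and $a$ the value of $E_N[\sigma]$ on $I_i$. By \eqref{eq:EN},
\begin{equation}\label{eq:variance}
\W_1^2\big(\mu_N,\gamma_{E_N[\sigma]}\big)\leq E_N\big[(\sigma-E_N[\sigma])^2\big]=E_N[\sigma^2]-E_N[\sigma]^2.
\end{equation}
By \eqref{eq:levy}, $E_N[\sigma]\to\sigma$ and $E_N[\sigma^2]\to\sigma^2$ almost everywhere. Hence the right side tends to zero, while $\gamma_{E_N[\sigma]}\to\gamma_\sigma$ by \eqref{eq:gauss}.

\vspace{4pt}

\emph{Step 2: $\nu_N\to\gamma_{\eta(t,X_t)}$ in $\W_1$, $m$-a.e.}\quad
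Fix any $\omega\in\Omega$, and let $t$ be a Lebesgue point of the bounded function $g(s):=\eta(s,\omega_s)$. Almost every $t$ is such a point. Let $I=(r,r+1/N]$ be the grid interval containing $t$, and let $Y$ solve \eqref{eq:sde} on an auxiliary space, with $Y_r=\omega_r$. For $s\in I$ the variable $Y_s$ has mean $\omega_r$ and variance at most $K^2/N$, so
\[
\E\big[(\eta(s,Y_s)-g(s))^2\big]\leq L^2\,\E\big[(Y_s-\omega_s)^2\big]\leq L^2\big(K^2/N+(\omega_s-\omega_r)^2\big).
\]
Lemma~\ref{lem}, with $h_s=\eta(s,Y_s)$, $\G$ trivial and $a=g(t)$, now yields
\[
\W_1^2\big(\nu_N(t,\omega),\gamma_{g(t)}\big)\leq2L^2\Big(\frac{K^2}{N}+\sup_{s\in I}(\omega_s-\omega_r)^2\Big)+2N\int_I(g(s)-g(t))^2\,ds.
\]
The first term tends to zero because $\omega$ is continuous. The second does so because $t$ is a Lebesgue point and $g$ is bounded.

\vspace{4pt}

\emph{Step 3: Integration.}\quad
Steps 1 and 2, together with \eqref{eq:gauss}, show that
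\begin{equation}\label{eq:pointwise}
w_N\to w:=\sqrt{2/\pi}\,\big|\sigma_t-|\eta(t,X_t)|\big|\qquad m\text{-a.e.}
\end{equation}
Lemma~\ref{lem} with $a=0$ gives
\begin{equation}\label{eq:bound}
w_N\leq\W_1(\mu_N,\delta_0)+\W_1(\delta_0,\nu_N)\leq\sqrt{E_N[\sigma^2]}+K=:v_N.
\end{equation}
With $q=p\vee2$, Jensen's inequality gives $v_N^p\leq1+v_N^q\leq1+2^q(E_N[\sigma^q]+K^q)$. The conditional expectations of the integrable function $\sigma^q$ are uniformly integrable, and hence so are the $w_N^p$. Thus \eqref{eq:integral} and \eqref{eq:pointwise} imply
\[
\E_\Q|S_N-S|\leq\int|w_N^p-w^p|\,dm\longrightarrow0.
\]

Suppose now that $\sigma$ is bounded. By \eqref{eq:pointwise}, \eqref{eq:bound} and Fubini's theorem, for $\Q$-a.e.\ $\omega$ we have $w_N(t,\omega)\to w(t,\omega)$ and $\sup_Nw_N(t,\omega)\leq\|\sigma\|_\infty+K$ for a.e.\ $t$. Bounded convergence in \eqref{eq:integral} gives $S_N(\omega)\to S(\omega)$.
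\end{proof}

It may help to set this against the proof in \cite{BZ}. There, for $p\geq2$, the summed Gaussian approximation error is bounded by the Burkholder--Davis--Gundy inequality. That bound is carried over to differences of $p$-th powers by further moment estimates and H\"older's inequality. The range $p<2$ has its own estimate. The almost sure statement requires in addition a rate of convergence, obtained from the regularity of the coefficients, and then the Borel--Cantelli lemma. The pointwise limit \eqref{eq:pointwise} makes all of these steps unnecessary.

Moreover, the argument in \cite{BZ} samples $\eta$ at the grid times and appeals to its continuity, whereas the hypothesis only asks for measurability in time. Step 2 covers the hypothesis as stated.

\section{Further consequences of the pointwise limits}

The following remarks are not needed for Theorem~\ref{thm}.

\begin{remark}[Initial conditions]\label{rem:initial}
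Let $\Q$ and $\PP$ have arbitrary integrable initial laws. The first term of $S_N$ is then
\[
R_N=N^{p/2-1}\W_1^p\big(\Law_\Q(X_{1/N}),\Law_\PP(X_{1/N})\big).
\]
On $I_1$, take $\mu_N$ to be the $\Q$-law of $\sqrt N(X_{1/N}-X_0)$. The proof above applies to $S_N-R_N=\int_{1/N}^1w_N^p\,dt$, and shows that this converges to $S$ in the same senses. So the theorem holds precisely when $R_N\to0$.

The distance in $R_N$ tends to the distance between the initial laws. Hence $R_N\to0$ always holds for $p<2$, and fails for $p\geq2$ when the initial laws differ. When they agree, coupling the two starting points identically gives $R_N\leq\int_{I_1\times\Omega}v_N^p\,dm$, which tends to zero by uniform integrability.
\end{remark}

\begin{remark}[Unbounded volatility]
For $p\neq2$, the almost sure convergence holds under Assumptions~\ref{ass} alone. Put $M=\sup_NE_N[\sigma^2]$. Then $M^{p/2}\in L^1(m)$, by Doob's $L^{p/2}$ inequality if $p>2$, and by the maximal inequality $m(M>x)\leq x^{-1}\int\sigma^2\,dm$ if $p<2$. For $\Q$-a.e.\ $\omega$, the function $(\sqrt M+K)^p$ is therefore an integrable majorant in \eqref{eq:integral}. We make no almost sure claim for $p=2$ and unbounded $\sigma$.
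\end{remark}

\begin{remark}[Specific relative entropy]
Steps 1 and 2 only use $\sigma\in L^2(m)$, and they apply equally to other one-step costs. Let $H$ denote relative entropy, and let $(\Q)_N$, $(\PP)_N$ be the laws of $(X_{t_1},\dots,X_{t_N})$. The chain rule and the invariance of $H$ under affine bijections give
\[
N^{-1}H\big((\Q)_N\|(\PP)_N\big)=\int H(\mu_N\|\nu_N)\,dm.
\]
Since $H$ is nonnegative and jointly weakly lower semicontinuous, Fatou's lemma yields
\[
\liminf_NN^{-1}H\big((\Q)_N\|(\PP)_N\big)\geq\E_\Q\left[\int_0^1H\big(\gamma_{\sigma_t}\|\gamma_{\eta(t,X_t)}\big)\,dt\right].
\]
For $\eta\equiv1$ the integrand is $\frac12(\sigma_t^2-1-\log\sigma_t^2)$, and we recover Gantert's inequality \cite[Satz 1.3]{Ga}.
\end{remark}

\end{document}
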